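\documentclass{elsart}

\usepackage{natbib}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{frontmatter}

\title{Not Every Topological Markov Field is the Support of a Markov Random Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $d\ge 2$ there is a nearest neighbor shift of finite type
which has dense periodic points but is not the support of any stationary Markov
random field. A second shift is the support of a stationary Markov random
field, but of no stationary Gibbs measure for a finite range interaction. This
answers two questions of Chandgotia and Meyerovitch. Without stationarity, every
topological Markov field on $\Z^d$ is the support of a Markov random field if
and only if $d=1$.
\end{abstract}

\begin{keyword}
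Markov random field, Gibbs measure, Shift of finite type, Cocycle
\end{keyword}

\end{frontmatter}

\section{Introduction}

Markov random fields describe a large system through its local conditional
distributions. They are basic models in spatial statistics \citep{Besag} and in
statistical mechanics \citep{Dob}. When the system has hard constraints, as
colorings, packings and tilings do, some patterns have probability zero. The
patterns which remain determine the support of the field.

Two questions about such fields have received attention: whether a field comes
from a local interaction, and which sets occur as supports. The
Hammersley--Clifford theorem answers the first for positive fields. With zeros
it fails on finite graphs \citep{Mou}, and \citet{CM} constructed stationary
fields on $\Z^2$ which come from no stationary finite range interaction. As for
the second question, every support has a splicing property which makes it a
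\emph{topological Markov field}. On a finite graph this property is also
sufficient; see \citet{Cha}, who notes that the general case appears to be
hard. On $\Z$, \citet{CHMMP} proved that the supports of stationary Markov
random fields are exactly the nonwandering topological Markov fields, and that
each is the support of a stationary Markov chain. In higher dimensions there are
sufficient conditions, such as the existence of a safe symbol \citep{CM}. It is
also known that a \emph{particular} system of conditional distributions can fail
to have a fully supported stationary field \citep{CM}. This leaves open whether
some other system always succeeds.

Let $\mathcal{A}$ be a finite alphabet and give $\Z^d$ the $\ell^1$ distance. A
probability measure on $\mathcal{A}^{\Z^d}$ is a \emph{Markov random field of
range $r$} if, for each finite set $\Lambda$, the conditional law of $x_\Lambda$
given $x_{\Lambda^c}$ depends only on the sites within distance $r$ of
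$\Lambda$. When no range is mentioned, $r=1$. \emph{Stationary} means invariant
under translations. A nonempty closed set $X\subseteq\mathcal{A}^{\Z^d}$ is a
\emph{topological Markov field} if, whenever $x,y\in X$ agree on the outer
boundary of a finite set $\Lambda$, the point equal to $y$ on $\Lambda$ and to
$x$ elsewhere lies in $X$. A \emph{shift of finite type} (SFT) is defined by
finitely many forbidden patterns. Every nearest neighbor SFT is a topological
Markov field. The following questions are posed in the concluding section of
\citet{CM}.

\begin{prob}\label{prob}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] If a topological Markov field on $\Z^d$ is the support of a
stationary probability measure, is it the support of a stationary Markov random
field?
\item[(b)] If an SFT on $\Z^d$ is the support of a stationary Markov random
field, is it the support of a stationary Gibbs measure for some nearest neighbor
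interaction?
\end{enumerate}
\end{prob}

For $d=1$ both answers are yes, by the result of \citet{CHMMP}. In this paper we
show that both answers are no in every higher dimension, even if arbitrary
finite ranges are allowed. We also treat fields which are not stationary. Gibbs
measures and summable variation are defined in Section~\ref{sec:tools}.

Our main result is the following theorem.

\begin{thm}\label{thm:main}
For every $d\ge 2$ there are nearest neighbor SFTs $X_1,X_2,X_3$ on $\Z^d$ with
the following properties.
\begin{enumerate}
\item $X_1$ has dense periodic points. It is the support of a stationary
measure, which can be taken ergodic if $d\ge3$. It is not the support of any
stationary Markov random field of finite range, nor of any stationary Gibbs
measure of summable variation. In particular, no H\"older potential on $X_1$ has
a fully supported equilibrium state.
\item $X_2$ is the support of a stationary Markov random field. It is not the
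support of any stationary Gibbs measure for a finite range interaction, whether
or not the interaction is stationary.
\item $X_3$ is not the support of any Markov random field of finite range,
stationary or not.
\end{enumerate}
\end{thm}

All three shifts contain rigid grids of arbitrarily large mesh, and each grid
comes in several variants which look alike at most sites. A local rule must give
the same odds to the same local move in every variant. Some variants run this
move forwards and others run it backwards, so the rule cannot favor all of them.

The paper is arranged as follows. In Section~\ref{sec:one} we prove that part (3)
has no analogue in one dimension. Section~\ref{sec:tools} collects the facts
about cocycles and grids that we need. In Section~\ref{sec:main} we construct
$X_1$ and $X_2$ and settle Problem~\ref{prob}. Section~\ref{sec:example} gives
the example $X_3$.

\section{One dimension}\label{sec:one}

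A topological Markov field on $\Z$ need not be the support of a Markov chain
\citep{CHMMP}. Nevertheless there is no obstruction for two-sided fields. The
proof confines all fluctuations to a finite region by penalties which grow with
the distance from the origin.

\begin{thm}\label{thm:line}
Every topological Markov field $X\subseteq\mathcal{A}^{\Z}$ is the support of a
Markov random field.
\end{thm}

\begin{pf}
We may assume $a=|\mathcal{A}|\ge2$. Choose a maximal family $R\subseteq X$ such
that any two of its members differ at all sufficiently large positive sites.
Then $|R|\le a$. Choose a family $L$ in the same way for the negative sites. Fix
$N\ge1$ so that, for $n\ge N$, the members of $R$ are distinct at $n$ and the
members of $L$ are distinct at $-n$. Let $D$ be the countable set of points of
$X$ which eventually coincide with a member of $R$ on the right and with a member
of $L$ on the left.

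The set $D$ is dense in $X$. Indeed, by maximality each $x\in X$ agrees with some
$t\in R$ at sites $n_1<n_2<\cdots$, where $n_1$ may be taken arbitrarily large.
Splice $t$ into $x$ between $n_1$ and $n_k$, and let $k\to\infty$. The limit is a
point of $X$ which equals $x$ up to $n_1$ and $t$ afterwards. Now do the same on
the left.

For $n>N$, call the edge $\{n-1,n\}$ \emph{bad} in $y$ if $y_n=t_n$ and
$y_{n-1}\ne t_{n-1}$ for some $t\in R$. Define badness of $\{-n,-n+1\}$
symmetrically, using $L$. Give such a bad edge the weight $a^{-3n}$, and give all
other edges weight $1$. A point $y\in D$ has finitely many bad edges, so the
product $w(y)$ of its edge weights lies in $(0,1]$.

Fix $z\in D$, and let $C\subseteq D$ be the set of points of $X$ which differ
from $z$ at finitely many sites. For large $n$, a point of $C$ whose outermost
disagreement with $z$ has absolute value $n-1$ contains a bad edge of weight
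$a^{-3n}$. There are at most $a^{2n-1}$ such points. Hence $\sum_{y\in C}w(y)$ is
finite, and $w$ can be normalized to a probability measure on $C$. Let $\mu$ be a
convex combination of these measures, with a positive coefficient for each of the
countably many classes $C$. Its support is $\overline D=X$.

Given the configuration outside a finite set $\Lambda$, each filling allowed in
$X$ has $\mu$-probability proportional to the product of the weights of the edges
meeting $\Lambda$. The set of allowed fillings depends only on the boundary of
$\Lambda$. So $\mu$ is a Markov random field. \qed
\end{pf}

\section{Cocycles and grids}\label{sec:tools}

In this section we recall how conditional distributions are encoded by their
odds, following \citet{PS} and \citet{CM}. We then describe three devices which
are used in all of our constructions.

Two points of $X\subseteq\mathcal{A}^{\Z^d}$ are \emph{homoclinic} if they differ
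at finitely many sites. A \emph{cocycle} is a real function $M$ on homoclinic
pairs such that
$$M(x,z)=M(x,y)+M(y,z).$$
Thus the odds $e^M$ multiply to one around every closed walk. For finitely many
variables, this is the circuit condition for compatibility of full conditionals
with zeros \citep{SS}. It allows us to evaluate $M$ along any convenient path of
small changes. A cocycle has \emph{range $r$} if $M(x,y)$ is determined by the
restrictions of $x$ and $y$ to the sites within distance $r$ of their
disagreement set.

\begin{defn}
A probability measure $\mu$ on $X$ is a \emph{Gibbs measure for $M$} if the
following holds for each finite $\Lambda$ and almost every $x$. Conditionally on
$x_{\Lambda^c}$, each $y\in X$ which agrees with $x$ off $\Lambda$ has
probability proportional to $e^{M(x,y)}$.
\end{defn}

The same rule then holds after any finer conditioning. Countable convex
combinations of Gibbs measures for $M$ are again Gibbs for $M$. A \emph{finite
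range interaction} is a family of functions $\Phi_A(x_A)$, indexed by the sets $A$
of diameter at most some $r$. Its Gibbs measures on $X$ are those of the cocycle
$$M_\Phi(x,y)=\sum_A\big(\Phi_A(y_A)-\Phi_A(x_A)\big).$$

Write $[x]_B$ for the set of points which agree with $x$ on $B$.

\begin{lem}\label{lem:odds}
A Markov random field $\mu$ of range $r$ with support $X$ is Gibbs for a cocycle
of range $r$ on $X$. Conversely, if $X$ is an SFT and $\mu$ is a Gibbs measure
with support $X$ for a finite range cocycle $M$, then $\mu$ is a Markov random
field of finite range. In both cases
\begin{equation}\label{eq:odds}
e^{M(x,y)}=\mu([y]_B)/\mu([x]_B)
\end{equation}
for all large finite $B$. In particular, $M$ is stationary if $\mu$ is.
\end{lem}

\begin{pf}
Let $x,y\in X$ agree off $\Lambda$, and let $B$ contain the $r$-neighborhood of
$\Lambda$. By the Markov property, the right side of (\ref{eq:odds}) is the ratio
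of the conditional probabilities of $y_\Lambda$ and $x_\Lambda$ given the rest of
that neighborhood. So it does not depend on $B$, and its logarithm is a cocycle
of range $r$. A filling of $\Lambda$ has positive conditional probability exactly
when it gives a point of the support. This proves the first claim.

For the converse, both the allowed fillings of $\Lambda$ and their weights are
determined by a bounded neighborhood of $\Lambda$. This gives the Markov property
and (\ref{eq:odds}). \qed
\end{pf}

For a stationary cocycle $M$ and a finite set $\Lambda$, put
$$\var_n(M,\Lambda)=\sup|M(x,y)-M(x',y')|.$$
The supremum is over pairs $(x,y)$ and $(x',y')$ which each differ only inside
$\Lambda$, and for which $x=x'$ and $y=y'$ at all sites of norm less than $n$.
Taking $x'=y'$ shows that $|M(x,y)|\le\var_0(M,\Lambda)$. We say that $M$, and
its Gibbs measures, have \emph{summable variation} if
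$\sum_{n\ge0}\var_n(M,\Lambda)<\infty$ for every $\Lambda$. This includes all
stationary cocycles of finite range.

Let $T^w$ denote translation by $w$. An \emph{equilibrium state} of a continuous
function $f$ is a stationary measure which maximizes entropy plus $\int f$. One
always exists on a nonempty SFT. We use the following theorem of \citet{LR}, in
the form stated by \citet[Section~3]{Mey}.

\begin{thm}\label{thm:LR}
If $f$ is a H\"older function on an SFT, then every equilibrium state of $f$ is a
Gibbs measure for $M_f(x,y)=\sum_w\big(f(T^wy)-f(T^wx)\big)$.
\end{thm}

The variations of $M_f$ decay exponentially, so they are summable.

Our first device is \emph{recoding}. Record at each site $w$ the pattern on
$w+[-k,k]^d$. For large $k$ this turns an SFT $X$ into a nearest neighbor SFT
$X'$, and identifies their homoclinic pairs and cocycles. Disagreement sets
change only by a bounded neighborhood. Hence the Gibbs property, finite range of
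cocycles and of interactions, and summable variation all pass between $X$ and
$X'$. Moreover, a cocycle of range at most $k$ on $X$ has range $1$ on $X'$, so
its Gibbs measures become Markov random fields. It therefore suffices to prove
Theorem~\ref{thm:main} with arbitrary SFTs, and with a field of any finite range
in the first sentence of part (2).

The second device is \emph{stacking}. Let $W$ be an SFT on $\Z^2$ and let $*$ be
a new symbol. The \emph{stack} over $W$ consists of the configurations on $\Z^d$
whose restriction to each plane $\Z^2\times\{t\}$, $t\in\Z^{d-2}$, either lies in
$W$ or is constantly $*$. It is an SFT. We identify $\Z^2$ with the plane $t=0$.

The third device is a standard way to force a square grid. A family of parallel
lattice lines is recorded by a layer of symbols which is constant in their
direction. Such a layer is the same in any two homoclinic points. \emph{Diagonal}
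lines have direction $g=(1,1)$.

\begin{lem}\label{lem:grid}
Consider families of horizontal, vertical and diagonal lines in $\Z^2$. Suppose
that each site on two of the families is on the third, and call such a site a
node. If there is a node, then after a translation the nodes form $p\Z^2$ for
some $p\ge0$, and the lines are exactly those through the nodes.
\end{lem}

\begin{pf}
Place a node at the origin. Let $A$, $B$ and $C$ be the sets of values of $i$,
$j$ and $i-j$ on the vertical, horizontal and diagonal lines. The sites $(i,0)$
show that $A=C$, and the sites $(i,i)$ show that $A=B$. Since $A-B\subseteq C$,
this common set is a subgroup of $\Z$. \qed
\end{pf}

\section{The main stationary result}\label{sec:main}

We now construct planar SFTs $W_1$ and $W_2$, whose stacks will be $X_1$ and
$X_2$. A point consists of an \emph{environment} of lines, together with bits
carried by those lines.

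Put $e_j=(j+1,1)$ for $1\le j\le6$. The environment has lines in nine directions:
horizontal, vertical, diagonal, and $e_1,\ldots,e_6$. Each horizontal or vertical
line has a \emph{color} $(\sigma_1,\ldots,\sigma_5,\tau)\in\{\pm1\}^6$. The other
lines are uncolored. There are also horizontal \emph{reset rows} of two kinds,
whose only purpose is to make periodic points dense. The rules are as follows.
\begin{enumerate}
\item[(E1)] A site which lies on two of the horizontal, vertical and diagonal
families, or on a horizontal line and an $e_j$-line, lies on lines of all nine
directions. Such a site is a \emph{node}. Its horizontal and vertical lines have
the same color. No two nodes are adjacent.
\item[(E2)] A reset row of the first kind meets no vertical line. A reset row of
the second kind meets no diagonal line.
\end{enumerate}

Suppose that there is a node. Every $e_j$-line meets every horizontal line at a
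lattice site. So, by Lemma~\ref{lem:grid}, after a translation the nodes form
$p\Z^2$ with $p=0$ or $p\ge2$, and the lines are exactly those through the nodes.
There is just one color, and there are no reset rows. For $p\ge2$ we call this
environment a \emph{grid of mesh $p$}.

\begin{defn}
In $W_1$ each node $u$ carries a bit $\eta(u)$, and is \emph{active} if
$\eta(u)=1$. For $j\le5$, each site of an $e_j$-line which is not a node carries a
bit $b_j$. Relative to a color, this bit is \emph{marked} if
$b_j=(1+\sigma_j)/2$. The rules are:
\begin{enumerate}
\item[(R1)] $b_j(w)\le b_j(w+e_j)$, unless one of the two sites is a node or lies
on a reset row.
\item[(R2)] If $u$ is active, then $b_j(u+\sigma_je_j)$ is marked for $j=3,4,5$
and for at least one of $j=1,2$.
\item[(R3)] If $b_j(u-\sigma_je_j)$ is marked for $j=1$ or $j=2$, then the node
$u$ is active.
\end{enumerate}
In $W_2$, in addition, each site of a diagonal line which is not a node carries a
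\emph{signal} $s\in\{-1,0,1\}$, subject to two more rules:
\begin{enumerate}
\item[(R4)] Suppose that neither $w$ nor $w+g$ is a node or lies on a reset row.
Then $s(w+g)=0$ if $w$ is on an $e_6$-line, and $s(w+g)=s(w)$ otherwise.
\item[(R5)] At a node $u$ we have $s(u-g)=0$. Also $s(u+g)=\tau$ if $u$ is active,
and $s(u+g)=-\tau$ if it is not.
\end{enumerate}
\end{defn}

These rules are easy to read in a grid of mesh $p$. For $j\le5$, the $p-1$ sites
strictly between the nodes $u$ and $u+p\sigma_je_j$ form an \emph{arc}, with
\emph{tail} $u$ and \emph{head} $u+p\sigma_je_j$. By (R1), the marked sites of an
arc form a segment adjacent to its head. Their number is the \emph{level} of the
arc. The arc is \emph{empty} at level $0$ and \emph{full} at level $p-1$. Call an
arc a \emph{link} if $j\le2$ and a \emph{lock} if $j\ge3$. Then (R2) and (R3) say:
\begin{quote}
An active node has three full outgoing locks and at least one full outgoing link.
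The head of a nonempty link is active.
\end{quote}
The vectors $e_1,e_2$ form a basis of $\Z^2$, so we label the nodes by
$$\langle a,b\rangle=p(a\sigma_1e_1+b\sigma_2e_2).$$
Links go from $\langle a,b\rangle$ to $\langle a+1,b\rangle$ and to
$\langle a,b+1\rangle$. As in oriented percolation, each active node starts an
infinite directed path of active nodes. The \emph{saturated} point has all nodes
active and all arcs full.

In $W_2$ the signal equals $\pm\tau$ on the first $\ell=p/\gcd(p,6)$ diagonal
sites after each node, and is $0$ on the others. A mesh occurs in $W_2$ exactly
when $\ell\le p-2$, which includes all multiples of $6$. For such a mesh the
signal is determined by $\eta$ and imposes no further constraint. Changing one
bit $\eta(u)$ from $0$ to $1$, together with its signal in the case of $W_2$, will
be called an \emph{activation}.

\begin{lem}\label{lem:dense}
Let $W$ be $W_1$ or $W_2$.
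\begin{enumerate}
\item[(a)] A point whose environment is a grid is a limit of points homoclinic to
the saturated point of that grid.
\item[(b)] Every other point is a limit of points whose environment is a grid, or
of periodic points without nodes in which every nonhorizontal line meets a reset
row.
\end{enumerate}
Consequently, periodic points are dense in $W$.
\end{lem}

\begin{pf}
(a) Let $Q$ be a large square of nodes in the coordinates $\langle a,b\rangle$.
Keep $\eta$ on $Q$, and keep the arcs with both ends in $Q$. Empty the links which
enter $Q$ from outside. Activate all other nodes and fill all other arcs. A node
outside $Q$ has at least one link whose head is outside $Q$, so the rules hold.

(b) Suppose first that there is exactly one node, at the origin. Take a grid of
the same color whose mesh $p$ is a large multiple of $6$. Copy $\eta(0)$, and copy
the bits on the ten arcs incident to the origin. Activate the nodes
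$\langle a,0\rangle$ and $\langle0,a\rangle$ for $a\ge1$. Fill the links between
consecutive nodes of this kind, and the locks leaving them. Make all remaining
nodes inactive and all remaining arcs empty. Since
$e_j=(j-1)e_2-(j-2)e_1$, the three locks which enter the origin have their tails
off the coordinate axes. These tails are therefore inactive, and the rules hold.
The resulting points converge to the given one as $p\to\infty$.

Now suppose that there is no node. If there is a horizontal line, then by (E1) all
lines are horizontal. The point is then constant along rows, and we repeat a large
block of rows periodically.

Otherwise, either the vertical family or the diagonal family is empty, so one kind
of reset row is allowed. Fix a window $[-n,n]^2$, and consider only the rows
$-n,\ldots,n$. Retain their reset rows and the lines which meet the window, with
their bits and signals. Retain also the $e_6$-lines which meet a retained diagonal
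in these rows. Delete all other lines. Repeat the retained lines under $N\Z^2$ for
large $N$, and repeat the retained bits and signals with them. Make all the
intervening rows reset rows of the allowed kind, with bits and signals equal to
$0$. This is a periodic point of the required form which agrees with the given
point on the window.

Finally, a finite change of the saturated point can be repeated at widely spaced
positions, because $W$ has finite type. Together with (a) and (b), this gives
density of periodic points. \qed
\end{pf}

For the next three statements, let $X$ be the stack over $W_1$ or $W_2$, and let
$M$ be a stationary cocycle on $X$ with
$$V=\sum_{n\ge0}\var_n(M,\{0\})<\infty.$$
We choose the signs $\sigma_j$ according to $M$. Let $\xi_j\in X$ be the point
whose plane $t=0$ contains one $e_j$-line, through the origin, and no other line or
reset row. Its bits are $b_j(ie_j)=0$ for $i\le0$ and $b_j(ie_j)=1$ for $i>0$, and
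all other planes are constantly $*$. Let $\xi_j'$ be obtained by setting
$b_j(0)=1$. Choose $\sigma_j$ so that
$$\alpha_j=-\sigma_jM(\xi_j,\xi_j')\ge0 .$$

Let $\Omega=\Omega(p,\tau)$ be the set of points of $X$ whose plane $t=0$ has the
grid with nodes $p\Z^2$ and color $(\sigma_1,\ldots,\sigma_5,\tau)$, and whose
planes with $0<\|t\|\le p$ are constantly $*$. A finite pattern forces all of
this, so $\Omega$ is open and closed. It is a union of homoclinic classes. Nodes
and arcs will always refer to the plane $t=0$.

If $f$ is one of the nine directions, then the $f$-lines of the grid form the set
$\{w:\det(f,w)\in p\Z\}$. As $\|f\|_\infty\le7$, the distance from a site $w$ to
these lines is at least
\begin{equation}\label{eq:dist}
\tfrac17\dist\big(\det(f,w),p\Z\big).
\end{equation}
Likewise, distinct parallel lines are at distance at least $p/7$.

\begin{lem}\label{lem:arc}
Suppose that $x,y\in\Omega$ differ only on one arc of direction $e_j$, whose level
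is $k$ in $x$ and $k'$ in $y$. Then
$$|M(x,y)+\alpha_j(k'-k)|\le294\,V .$$
\end{lem}

\begin{pf}
With everything else fixed, the rules either force an arc to be empty, force it to
be full, or leave it free. So we can pass from $k$ to $k'$ one site at a time.
Write the sites of the arc as $u+ie_j$, $0<i<p$, with $u$ a node, and put
$$\delta(i)=\min_{1\le D\le6}\dist(Di,p\Z).$$
Each of the other eight directions $f$ has $1\le|\det(f,e_j)|\le6$. By
(\ref{eq:dist}), the open ball of radius $\delta(i)/7$ about $u+ie_j$ meets no
other line. In particular it contains no node and no color. All other planes which
it meets are constantly $*$.

On this ball, marking the site $u+ie_j$ therefore looks like the change from
$\xi_j$ to $\xi_j'$ if $\sigma_j=1$, and like the reverse change if $\sigma_j=-1$.
In both cases its cocycle value differs from $-\alpha_j$ by at most
$\var_{\lfloor\delta(i)/7\rfloor}(M,\{0\})$. For a given $D$, the congruence
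$Di\equiv\pm c\pmod p$ has at most $2D$ solutions. Thus $\delta$ takes each value
at most $42$ times, and $\lfloor\delta/7\rfloor$ takes each value at most $294$
times. Summing the errors proves the lemma. \qed
\end{pf}

The estimate is uniform in $p$. Activating a node frees its two incoming links but
pins its three outgoing locks, so it should cost a factor of order $1/p$. To make
this precise, call a node $u$ \emph{dispensable} if the tail of each link entering
$u$ is inactive or has its other outgoing link full. The \emph{variables of $u$}
are $\eta(u)$, the levels of its two incoming links, and the levels of its three
outgoing locks. Whether $u$ is dispensable does not depend on these variables.

\begin{lem}\label{lem:node}
Suppose that $M\le B$ on all activations in $\Omega$, and put
$\theta=e^{B+1470V}/p$. Let $\mu$ be a Gibbs measure for $M$. Let $F\subseteq\Omega$
be an event which does not depend on the variables of $u$, and on which $u$ is
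dispensable. Then
$$\mu(F\cap\{\eta(u)=1\})\le\theta\,\mu(F\cap\{\eta(u)=0\}).$$
\end{lem}

\begin{pf}
Condition on everything except the variables of $u$ and its signal. Let $x^0$ be
the state in which $u$ is inactive, its incoming links are empty and its outgoing
locks are full. This state is allowed because $u$ is dispensable.

There are at most $p^2$ states with $u$ active. Each is reached from $x^0$ by
activating $u$ and then raising the levels of two links. Since $\alpha_j\ge0$,
Lemma~\ref{lem:arc} shows that each has weight at most $e^{B+588V}$ relative to
$x^0$. Lowering the three locks in $x^0$ gives $p^3$ states with $u$ inactive. Each
of these has relative weight at least $e^{-882V}$. \qed
\end{pf}

An active node is kept active by paths arriving from far away. We remove this
effect by diverting those paths around a large square, and then use a Peierls
count.

\begin{prop}\label{prop:key}
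Suppose that $M$ is bounded on the activations in $\Omega$, with upper bound $B$,
and that $p\ge16e^{B+1470V}$. Then every stationary Gibbs measure $\mu$ for $M$
satisfies $\mu(\Omega\cap\{\eta(0)=1\})=0$. In particular, the support of $\mu$ is
not $X$.
\end{prop}

\begin{pf}
We may assume $\mu(\Omega)>0$. The measure $\nu=\mu(\,\cdot\mid\Omega)$ is Gibbs
for $M$ and is invariant under $p\Z^2$. Suppose that $\rho=\nu(\eta(0)=1)>0$.

Let $Q=\{\langle a,b\rangle:1\le a,b\le L\}$, and let $S(x)$ be the set of active
nodes in $Q$. The \emph{frame} is the boundary of the square
$\{\langle a,b\rangle:0\le a,b\le L+1\}$. It consists of two directed paths from
$\langle0,0\rangle$ to $z=\langle L+1,L+1\rangle$. Let $F_L$ be the event that all
links of the frame are full.

Fix a nonempty $S\subseteq Q$, and let $u=\langle a,b\rangle\in S$ minimize $a+b$.
The event $F_L\cap\{S(x)\setminus\{u\}=S\setminus\{u\}\}$ does not depend on the
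variables of $u$. On this event $u$ is dispensable. Indeed, a predecessor of $u$ in
$Q$ is inactive, while a predecessor on the frame has a full link along the frame.
Applying Lemma~\ref{lem:node} repeatedly, we get
\begin{equation}\label{eq:framed}
\nu(F_L\cap\{S(x)=S\})\le\theta^{|S|},\qquad\theta\le\tfrac1{16}.
\end{equation}

If $z$ is active, we can create $F_L$ without changing $S(x)$. Work backwards from
$z$ along the two paths. At each node, fill its links along the frame, fill its
outgoing locks, and activate it. Every step obeys the rules. There are $O(L)$
steps, and their cocycle values are bounded in terms of $M$ and $p$. The variables
involved are the bits $\eta$ on the frame, the links of the frame, and the locks
leaving it. They have at most $(2p^4)^{4L+4}$ joint states, and every state with $z$
active is sent to the same final state. Conditioning on all other variables and
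using (\ref{eq:framed}), we find $K$, independent of $L$ and $S$, such that
\begin{equation}\label{eq:unframed}
\nu(\eta(z)=1,\ S(x)=S)\le K^L\theta^{|S|}.
\end{equation}

Each node of $S(x)$ with $a,b<L$ has a successor in $S(x)$. So $S(x)$ can be
recovered by listing its nodes with $a=L$ or $b=L$, and then recording, for each
node found, which of its two predecessors belong to $S(x)$. Hence at most $4^L4^n$
sets of size $n$ can occur. By (\ref{eq:unframed}),
$$\mathbb{E}_\nu\big[\eta(z)\,2^{|S(x)|}\big]\le(4K)^L\sum_{n\ge0}(8\theta)^n\le2(4K)^L .$$
Jensen's inequality, applied conditionally on $\eta(z)=1$, now gives
$\mathbb{E}_\nu[\eta(z)|S(x)|]=O(L)$.

On the other hand, let $\mathcal{I}$ be the $\sigma$-algebra of $p\Z^2$-invariant
events. By invariance and the mean ergodic theorem,
\begin{align*}
\frac{\mathbb{E}_\nu[\eta(z)|S(x)|]}{L^2}
&=\mathbb{E}_\nu\Big[\eta(0)\,\frac1{L^2}\sum_{a,b=1}^L\eta(\langle-a,-b\rangle)\Big]\\
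&\longrightarrow\mathbb{E}_\nu\big[\mathbb{E}_\nu(\eta(0)\mid\mathcal{I})^2\big]\ge\rho^2 .
\end{align*}
This is a contradiction, so $\rho=0$. The set $\Omega\cap\{\eta(0)=1\}$ is open, and
it contains a point whose plane $t=0$ is saturated. \qed
\end{pf}

We can now prove the first two parts of the main theorem.

{\bf PROOF of Theorem \ref{thm:main}(1):}
Let $X_1$ be the stack over $W_1$. By Lemma~\ref{lem:dense} its periodic points are
dense. A convex combination of periodic orbit measures gives a fully supported
stationary measure on $W_1\cup\{*^{\Z^2}\}$. Independent copies in all planes give
one on $X_1$. For $d\ge3$ this measure is ergodic under translations transverse to
the planes.

Let $\mu$ be a stationary Gibbs measure for a cocycle $M$ of summable variation. In
$W_1$ an activation changes a single site, so Proposition~\ref{prop:key} applies
with $B=V$ and any large $p$. Hence $\mu$ is not fully supported. The statements on
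Markov random fields and equilibrium states follow from Lemma~\ref{lem:odds} and
Theorem~\ref{thm:LR}. \qed

In $W_2$ an activation changes a long run of signals at once. A finite range cocycle
can see the whole run and give it any weight; large rigid moves also underlie the
non-Gibbs fields of \citet{CM}. An interaction has to add up local terms, and we
will see that these cannot detect the sign $\tau$.

{\bf PROOF of Theorem \ref{thm:main}(2):}
Let $X_2$ be the stack over $W_2$. We first construct a Markov random field. For
homoclinic $x,y\in W_2$ put
$$M(x,y)=30\sum_u\ell_u\big(\eta_y(u)-\eta_x(u)\big).$$
The sum is over the nodes where $\eta$ differs, and $\ell_u$ is the length of the
run of nonzero signals following $u$. This run lies in the disagreement set, so it
is finite. Its length depends only on the environment. Thus $M$ is a stationary
cocycle of range $2$.

Fix a mesh $p$ which occurs in $W_2$, and a color. The points whose environment is
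a translate of this grid form an SFT, which is a union of homoclinic classes of
$W_2$. On it $M=M_f$, where $f$ equals $30\ell$ if the origin is an active node and
$0$ otherwise. By Theorem~\ref{thm:LR}, an equilibrium state $\mu$ of $f$ is Gibbs
for $M$. A stationary measure with no active nodes has $\int f=0$ and entropy at
most $5p^{-2}\log p$. The saturated orbit has $\int f=30\ell p^{-2}\ge5p^{-1}$,
which is larger. So active nodes have positive probability under $\mu$.

Consider the event that the nodes are $p\Z^2$ and $\langle k,k\rangle$ is active. It
has positive probability. On this event, activate all nodes $\langle a,b\rangle$ with
$|a|,|b|\le k$, and fill the links between them and the locks leaving them. This
finite change obeys the rules, and it produces the saturated pattern on a window
which grows with $k$. By Lemma~\ref{lem:dense}(a), a further finite change inserts
any prescribed pattern of this grid, once $k$ is large. The Gibbs property therefore
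gives every such pattern positive probability.

Next take one of the periodic environments without nodes in
Lemma~\ref{lem:dense}(b). There $M=0$, and the reset rows divide the bits and signals
into finite blocks with no constraints between blocks. Choose the blocks
independently and uniformly, and average over translations. This gives a stationary
Gibbs measure for $M$ which charges every pattern in that environment.

We have used countably many environments. By Lemma~\ref{lem:dense}, a convex
combination of all these measures with positive coefficients has support $W_2$. Mix
it with the point mass at $*^{\Z^2}$ and take independent copies in all planes. The
result is a stationary measure with support $X_2$, and it is Gibbs for the sum of the
planar cocycles. By Lemma~\ref{lem:odds} it is a Markov random field of finite range.

Now suppose that $X_2$ is the support of a stationary Gibbs measure for an
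interaction $\Phi$ of range $r$. By Lemma~\ref{lem:odds} the cocycle $M=M_\Phi$ is
stationary, even if $\Phi$ is not. So $V<\infty$, and we choose
$\sigma_1,\ldots,\sigma_5$ as before. Let $p$ be a multiple of $6$, so that
$\ell=p/6$, and consider an activation of the origin in $\Omega(p,\tau)$. It changes
$\eta(0)$, and it changes the signal from $-\tau$ to $\tau$ at $g,2g,\ldots,\ell g$.

Call a set $A$ of diameter at most $r$ \emph{far} if it contains a site $ig$ with
$7r<i\le\ell$. Let $f$ be horizontal, vertical, or one of $e_1,\ldots,e_5$. Then
$1\le|\det(f,g)|\le5$, so $\dist(\det(f,ig),p\Z)\ge i>7r$. By (\ref{eq:dist}), a far
set meets no $f$-line. It also meets no other diagonal, and it sees only $*$ in the
other planes. The pattern on a far set is therefore determined by $p$ and by the
common value of the signal on the run. Hence the far sets contribute $\tau G(p)$ to
$M$, where $G(p)$ depends neither on $\tau$ nor on the other variables.

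Every other set which contributes to $M$ lies within distance $15r$ of the origin.
The total contribution of these sets is bounded in absolute value by a constant $B$
which depends only on $\Phi$. By stationarity of $M$, every activation in
$\Omega(p,\tau)$ satisfies
$$|M-\tau G(p)|\le B .$$
Take $p\ge16e^{B+1470V}$, and then choose $\tau$ with $\tau G(p)\le0$.
Proposition~\ref{prop:key} shows that the support is not $X_2$, a contradiction. \qed

\section{A nonstationary example}\label{sec:example}

It remains to construct $X_3$. The proof of Theorem~\ref{thm:line} used penalties to
keep an interface near the origin. In the plane, two interfaces can make the same
local move while traveling in opposite directions, as a particle and a hole do. A
penalty which holds one of them back then drives the other away.

\begin{exmp}
Take horizontal, vertical and diagonal lines as in Lemma~\ref{lem:grid}, with no two
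nodes adjacent. Each site of a horizontal or vertical line which is not a node
carries a label. Labels are constant along each segment between nodes. At a node, the
four adjacent labels must form one of the following tiles:
$$\begin{array}{l|cccc|l}
 & \mbox{west} & \mbox{east} & \mbox{south} & \mbox{north} & \\ \hline
\mbox{blank} & \circ & \circ & \circ & \circ & \\
\mbox{value} & h' & h'' & c & \circ & h-c\in\{0,1\}\\
\mbox{check} & h'' & k' & \circ & \circ & k-h\in\{0,1\}\\
\mbox{source} & (s,c)' & (s,c)'' & \circ & c & \\
\mbox{step} & (s,c)'' & (s,c+s)' & \circ & \circ &
\end{array}$$
Here $h,k,c\in\Z/3\Z$ and $s\in\{0,1\}$, and the primes denote disjoint copies of the
label sets. Call this SFT $W_3$.

Consider a grid with nodes $p\Z^2$ and a value tile at the origin. Its row then
alternates between value tiles and check tiles, and the row of nodes below it
alternates between source tiles and step tiles. So the value tile at $(2ip,0)$ has
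south label $c_i=c+si$, for some fixed pair $(s,c)$. Write its value as
$h_i=c_i+\varepsilon_i$ with $\varepsilon_i\in\{0,1\}$. The check tiles require
$$s+\varepsilon_{i+1}-\varepsilon_i\in\{0,1\}\pmod3 .$$
Thus $(\varepsilon_i)$ is nondecreasing if $s=0$ and nonincreasing if $s=1$. We say
that the \emph{interface is at $n$} if $\varepsilon_i=s$ for $i\le n$ and
$\varepsilon_i=1-s$ for $i>n$.

Moving the interface from $n-1$ to $n$ changes only $h_n$. For both values of $s$, the
neighboring values are
$$h_{n-1}=c_n,\qquad h_{n+1}=c_n+1 .$$
The move raises $h_n$ from $c_n$ to $c_n+1$ if $s=1$, and lowers it from $c_n+1$ to
$c_n$ if $s=0$.
\end{exmp}

{\bf PROOF of Theorem \ref{thm:main}(3):}
Let $X_3$ be the stack over $W_3$. Suppose that it is the support of a Markov random
field $\mu$ of range $r$, and let $M$ be its cocycle. Fix $p>r$. Let $U(s,c,n)$ be the
set of points whose plane $t=0$ has nodes $p\Z^2$ and contains the two rows just
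described, with parameters $(s,c)$ and interface at $n$, and whose planes with
$0<\|t\|\le r$ are constantly $*$. This set is nonempty, since all other rows may be
blank. It is open, since a finite pattern forces it. So it has positive measure.

Moving the interface is a bijection from $U(s,c,n-1)$ to $U(s,c,n)$. It changes the
labels on the two horizontal segments next to the node $(2np,0)$. As $p>r$, the only
labels other than $\circ$ within distance $r$ of these segments are those recording
$h_{n-1}$, $h_n$, $h_{n+1}$ and $c_n$. Therefore the value of $M$ on the raising move
is a number $m(n,c_n)$ which depends only on $n$ and $c_n$, and its value on the
lowering move is $-m(n,c_n)$. Hence
$$\frac{\mu(U(1,c,n))}{\mu(U(1,c,n-1))}=e^{m(n,c+n)},\qquad
\frac{\mu(U(0,c,n))}{\mu(U(0,c,n-1))}=e^{-m(n,c)} .$$
Multiply these identities over $c\in\Z/3\Z$. The odds cancel, so the positive number
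$$\prod_{s\in\{0,1\}}\ \prod_{c\in\Z/3\Z}\mu(U(s,c,n))$$
does not depend on $n$. But for fixed $(s,c)$ the sets $U(s,c,n)$ are pairwise
disjoint, so each of the six factors tends to zero as $n\to\infty$. This is a
contradiction. \qed

None of our three shifts is topologically mixing, because each contains rigid grids.
Some restriction of this kind is necessary: if every homoclinic class is dense, then
every Gibbs measure is fully supported \citep{CM}. We do not know whether
Problem~\ref{prob} has a negative answer among topologically mixing shifts, or whether
part (a) has a negative answer for $d=2$ when the given measure is ergodic. An
intrinsic description of the supports of stationary Markov random fields in dimension
two and higher also remains to be found.

\begin{thebibliography}{99}

\bibitem[Besag(1974)]{Besag}
Besag, J., 1974. Spatial interaction and the statistical analysis of lattice systems.
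J. Roy. Statist. Soc. Ser. B 36, 192--236.

\bibitem[Chandgotia(2017)]{Cha}
Chandgotia, N., 2017. Generalisation of the Hammersley--Clifford theorem on bipartite
graphs. Trans. Amer. Math. Soc. 369, 7107--7137. arXiv:1406.1849.

\bibitem[Chandgotia et~al.(2014)]{CHMMP}
Chandgotia, N., Han, G., Marcus, B., Meyerovitch, T., Pavlov, R., 2014.
One-dimensional Markov random fields, Markov chains and topological Markov fields.
Proc. Amer. Math. Soc. 142, 227--242. arXiv:1112.4240.

\bibitem[Chandgotia and Meyerovitch(2016)]{CM}
Chandgotia, N., Meyerovitch, T., 2016. Markov random fields, Markov cocycles and the
3-colored chessboard. Israel J. Math. 215, 909--964. arXiv:1305.0808.

\bibitem[Dobrushin(1968)]{Dob}
Dobrushin, R.~L., 1968. The description of a random field by means of conditional
probabilities and conditions of its regularity. Theory Probab. Appl. 13, 197--224.

\bibitem[Lanford and Ruelle(1969)]{LR}
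Lanford, O.~E., Ruelle, D., 1969. Observables at infinity and states with short range
correlations in statistical mechanics. Comm. Math. Phys. 13, 194--215.

\bibitem[Meyerovitch(2013)]{Mey}
Meyerovitch, T., 2013. Gibbs and equilibrium measures for some families of subshifts.
Ergodic Theory Dynam. Systems 33, 934--953. arXiv:0903.1426.

\bibitem[Moussouris(1974)]{Mou}
Moussouris, J., 1974. Gibbs and Markov random systems with constraints. J. Statist.
Phys. 10, 11--33.

\bibitem[Petersen and Schmidt(1997)]{PS}
Petersen, K., Schmidt, K., 1997. Symmetric Gibbs measures. Trans. Amer. Math. Soc.
349, 2775--2811.

\bibitem[Slavkovic and Sullivant(2006)]{SS}
Slavkovic, A.~B., Sullivant, S., 2006. The space of compatible full conditionals is a
unimodular toric variety. J. Symbolic Comput. 41, 196--209.

\end{thebibliography}

\end{document}
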